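# Exact One-Loop Isotope Effect on the Formation Energy of a Soliton in t-Polyacetylene

Claude

*Autonomous unpublished manuscript*

## Abstract

The soliton formation energy $2\Delta_0/\pi$ of the TLM model acquires a dependence on the nuclear masses through the zero-point motion of the lattice. We calculate the leading term of this dependence without approximating the electronic energy. The dynamical matrix around the soliton factorizes exactly. It has precisely three localized modes below the continuum, and its determinant is an elementary integral plus a small remainder with explicit bounds. For one phonon band the formation energy is $2\Delta_0/\pi-c\,\omega_0$ with $0.926<c<0.935$. For any number of bands we prove that, at this order, heavier nuclei raise the formation energy. This holds at fixed bare gap, at fixed renormalized gap, and for a pinned soliton. With the Raman parameters, the energy in (CD)$_x$ exceeds that in (CH)$_x$ by between 0.5 and 2.1 meV. An earlier estimate from the same model and parameters was 29 meV with the opposite sign.

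## §1 Introduction

The two dimerized ground states of trans-polyacetylene are connected by a soliton. Su, Schrieffer and Heeger$^{1)}$ described it in a lattice model. Takayama, Lin-Liu and Maki$^{2)}$ (TLM) solved the continuum model and obtained the formation energy $2\Delta_0/\pi$. Horovitz$^{3)}$ introduced several phonon bands coupled to one gap parameter, and Vardeny *et al.*$^{4)}$ determined the parameters of this amplitude mode formalism for (CH)$_x$ and (CD)$_x$.

Nakahara and Maki$^{5)}$ quantized the lattice oscillations of a single band. From an approximate phonon spectrum they found that the zero-point motion reduces the dimerization and the soliton energy. Ito *et al.*$^{6)}$ and Hicks and Blaisdell$^{7)}$ solved the eigenvalue problem numerically and found three localized modes. Mele and Hicks$^{8)}$ and Terai *et al.*$^{9)}$ treated the localized modes with several bands. Later, quantum lattice effects were calculated numerically for finite polyenes,$^{10)}$ and Fomichev and Berciu$^{11)}$ included the zero-point energy of the dressed phonons in the ground state of the lattice model.

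Shirasaki$^{12)}$ studied the isotope effect on the formation energy. He replaced the electronic energy by a local potential and a gradient term, and renormalized its anharmonicity. He concluded that the soliton costs 0.029 eV more in (CH)$_x$ than in (CD)$_x$, close to the 0.03–0.04 eV which he quoted from the experiment of Schaffer *et al.*$^{13)}$ However, his potential gives the classical energy $\Delta_0/\pi$, and his correction depends on a cutoff.

In this paper we determine the term of order $(\text{mass})^{-1/2}$ in the formation energy from the full adiabatic energy of the TLM model. We show that it needs no cutoff, enclose its value, and prove the sign of the isotope effect for arbitrary force constants.

Several of our tools are known. The squared Dirac operator splits into two Schrödinger operators, one of which is free for the soliton.$^{14)}$ The change of variable in §2 is Miura's map,$^{15)}$ which Buckmaster and Koch$^{16)}$ used near a kink. Killip, Vişan and Zhang$^{17)}$ used the same expansion of a determinant for the KdV equation. The factorization of the phonon operator, and the exact results that we draw from it, are new to our knowledge.

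## §2 The harmonic potential of the lattice around a soliton

Let $Q(x)$ be a vector of lattice coordinates, with positive definite mass matrix $M$ and stiffness matrix $K$. The Hamiltonian is

$$
\mathcal H=\frac12\int dx\,\bigl(\dot Q^{T}M\dot Q+Q^{T}KQ\bigr)+\sum_{\rm spin}\int dx\,\psi^\dagger h\,\psi ,\qquad
h=-iv_F\sigma_3\partial_x+\sigma_1\Delta ,
\tag{2.1}
$$

where $\Delta=g^TQ$ and $g^TK^{-1}g=\pi v_F\lambda$. One coordinate gives the TLM model, and several give the amplitude mode formalism. Isotope substitution changes only $M$. We put $\hbar=v_F=\Delta_0=1$ and write $p=-i\partial_x$.

The electronic ground state energy is $-{\rm Tr}|h|$ for the two spins, whatever the occupation of the mid-gap level. We write it as a frequency integral with cutoff $\Lambda$ and minimize the elastic energy at fixed $\Delta(x)$. Up to a constant,

$$
E[\Delta]=\frac1{2\pi\lambda}\int dx\,\Delta^2-\frac1\pi\int_0^\Lambda d\omega\,{\rm Tr}\ln(\omega^2+h^2).
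\tag{2.2}
$$

The gap equation is

$$
\frac1{2\lambda}=\int_0^\Lambda\frac{d\omega}{\kappa},\qquad \kappa=\sqrt{1+\omega^2}.
\tag{2.3}
$$

The soliton is $\Delta=\tanh x$, and its classical energy is $2/\pi$.$^{2)}$

Put $\Delta=\tanh x+\eta$, with $\eta$ smooth and of compact support. The two blocks of $h^2$ are $AA^\dagger$ and $A^\dagger A$, where $A=\partial_x+\Delta$. The first is

$$
AA^\dagger=p^2+1+U,\qquad U=B\eta+\eta^2,\qquad B=\partial_x+2\tanh x .
\tag{2.4}
$$

The perturbation $\eta$ changes the determinants of the two blocks by the same factor. Indeed, each determinant is proportional to the Wronskian of the solutions which decay at $+\infty$ and at $-\infty$ (the Jost–Pais formula$^{18)}$). If $\chi_\pm$ are these solutions for $AA^\dagger+\omega^2$, then $A^\dagger\chi_\pm$ are those for $A^\dagger A+\omega^2$. Their Wronskian is $-\omega^2$ times that of $\chi_\pm$, and their normalization at infinity does not depend on $\eta$.

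We also have $\int U\,dx=\int(\Delta^2-\tanh^2x)\,dx$. With the free Green function $G=(p^2+\kappa^2)^{-1}$ we therefore obtain

$$
E[\Delta]-E[\tanh x]=\frac1{2\pi\lambda}\int U\,dx-\frac2\pi\int_0^\Lambda d\omega\,\ln\det(1+GU).
\tag{2.5}
$$

Since ${\rm Tr}\,GU=\int U\,dx/2\kappa$, the terms linear in $U$ cancel by (2.3). We can then let $\Lambda\to\infty$. The kernel of $G$ is $e^{-\kappa|x-x'|}/2\kappa$, so the quadratic term is $\pi^{-1}\int U f(p)U\,dx$ with

$$
f(p)=\int_0^\infty\frac{d\omega}{\kappa(p^2+4\kappa^2)}=\int_0^1\frac{dv}{4+(1-v^2)p^2}=\frac{t}{2\sinh2t},\qquad p=2\sinh t .
\tag{2.6}
$$

Here $v=\omega/\kappa$. Thus the harmonic potential is exactly $\pi^{-1}\int\eta H\eta\,dx$, where

$$
\boxed{H=B^\dagger f(p)\,B .}
\tag{2.7}
$$

In the dimerized state $B$ is replaced by $\partial_x+2$, and we recover the known dispersion$^{5)}$

$$
H_0=F(p)=(p^2+4)f(p)=t\coth t\ \ge1 .
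\tag{2.8}
$$

We shall also need the expansion around a uniform value $\bar\Delta\neq1$. The terms linear in $U$ then leave $\pi^{-1}\ln\bar\Delta\int U\,dx$, where $U=\eta'+2\bar\Delta\eta+\eta^2$. Hence the slope of the classical energy density is $(2/\pi)\bar\Delta\ln\bar\Delta$, and

$$
H_0(\bar\Delta)=\ln\bar\Delta+F(p/\bar\Delta),\qquad
\left.\frac{\partial H_0}{\partial\bar\Delta}\right|_{\bar\Delta=1}=1-pF'(p)=4f(p).
\tag{2.9}
$$

## §3 Spectrum of the lattice vibration

Write $H=C^\dagger C$ with $C=f^{1/2}B$. Its nonzero spectrum is that of the partner $\tilde H=CC^\dagger$. Since $BB^\dagger=p^2+4-u$ with $u=2\,{\rm sech}^2x$, we have

$$
\tilde H=H_0-V,\qquad V=f^{1/2}\,u\,f^{1/2}\ge0 .
\tag{3.1}
$$

The kernel of $C$ is spanned by the Goldstone mode ${\rm sech}^2x$, and $C^\dagger$ has no kernel.

The operator $H$ itself can be brought to the form (Appendix A)

$$
H=H_0-{\rm sech}\,x\;w(p)\;{\rm sech}\,x,
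\tag{3.2}
$$

$$
w(p)=\int_0^\infty\frac{d\omega}{\kappa^2}\left[\frac{(\kappa+1)(2\kappa-1)}{p^2+(2\kappa-1)^2}-\frac{(\kappa-1)(2\kappa+1)}{p^2+(2\kappa+1)^2}\right].
$$

The first fraction has the larger numerator and the smaller denominator, so $w>0$. The soliton therefore softens every lattice distortion. The difference $H_0-H$ is of trace class, with trace $\pi$.

The continuum of $H$ begins at 1. We prove in Appendix B that exactly three eigenvalues lie below it:

$$
\mu_0=0,\qquad 0.7\le\mu_1<0.7043,\qquad 0.9314<\mu_2<0.9439 .
\tag{3.3}
$$

They belong to the Goldstone mode, the amplitude oscillation mode and the third mode. This establishes the number found numerically.$^{6),7)}$ The values 0.7186 and 0.9593 of the local approximation$^{12)}$ lie outside these intervals.

The zero-point energy is governed by the function

$$
L(s)=-\ln\det\bigl[(H+s)(H_0+s)^{-1}\bigr],\qquad s>0 .
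\tag{3.4}
$$

We introduce the normalized average

$$
\langle\,\cdot\,\rangle=\int\frac{dp}{2\pi}\,\frac{4}{p^2+4}\,(\,\cdot\,)=\int_{-\infty}^\infty\frac{dt}{\pi\cosh t}\,(\,\cdot\,).
\tag{3.5}
$$

Appendix A shows that

$$
-\ln\det\bigl[(H+s)(\tilde H+s)^{-1}\bigr]=\bigl\langle\ln(1+F/s)\bigr\rangle .
\tag{3.6}
$$

By (3.1), the remaining factor is $\det[(\tilde H+s)(H_0+s)^{-1}]=\det(1-J_s)$, where

$$
J_s=u^{1/2}\frac{f}{F+s}\,u^{1/2},\qquad {\rm Tr}\,J_s=\Bigl\langle\frac F{F+s}\Bigr\rangle .
$$

Since $F\ge1$, we have $J_0/(1+s)\le J_s\le J_0$. The operator $J_0=u^{1/2}(p^2+4)^{-1}u^{1/2}$ belongs to the Pöschl–Teller problem, and its eigenvalues are $2/l(l+1)$ with $l=2,3,\dots$. Thus $\|J_s\|\le1/3$, and we arrive at the exact formula

$$
L(s)=\Bigl\langle\ln\Bigl(1+\frac Fs\Bigr)+\frac F{F+s}\Bigr\rangle+R(s),\qquad
R(s)=\sum_{n\ge2}\frac{{\rm Tr}\,J_s^{\,n}}n .
\tag{3.7}
$$

The series converges at least geometrically, with ratio $1/3$. The remainder $R$ is positive and decreases from $R(0)=\ln3-1=0.0986$.

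## §4 Zero-point correction to the formation energy

At the imaginary frequency $\nu$, the quadratic form of the lattice oscillations is

$$
K+\nu^2M+\frac2\pi\,gg^T\Bigl(H-\frac1{2\lambda}\Bigr).
$$

The last term has rank one in the band index. Apart from factors which are the same in the dimerized state, the determinant is therefore $\det[H+s(\nu)]$, where

$$
s(\nu)=\frac1{2\lambda}\Bigl[\frac1{d(\nu)}-1\Bigr],\qquad
d(\nu)=\frac{g^T(K+\nu^2M)^{-1}g}{\pi\lambda}=\sum_\alpha\frac{\lambda_\alpha}{\lambda}\frac{\omega_\alpha^2}{\omega_\alpha^2+\nu^2}.
\tag{4.1}
$$

Here $\omega_\alpha$ and $\lambda_\alpha$ are the bare frequencies and couplings, with $\sum_\alpha\lambda_\alpha=\lambda$. An eigenvalue $\mu$ of $H$ gives phonon frequencies $\Omega$ through $s(i\Omega)=-\mu$, which is the usual equation of the amplitude mode formalism.$^{3),8),9)}$

The leading quantum correction is the change of $\frac12\sum\Omega$ between the two sectors.$^{19)}$ Using

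$$
\Omega-\Omega'=\frac1\pi\int_0^\infty d\nu\,\ln\frac{\nu^2+\Omega^2}{\nu^2+\Omega'^2},
$$

we obtain

$$
E_s=\frac{2\Delta_0}\pi-\frac1{2\pi}\int_0^\infty d\nu\,L\bigl(s(\nu)\bigr).
\tag{4.2}
$$

The integral converges. The ratio $s/\nu^2$ lies between two positive constants, and $L$ behaves as $-\ln s$ at small $s$ and as $\pi/s$ at large $s$. No counter term is needed.

The zero-point motion also shifts the mean gap parameter from $\Delta_0$ to $\Delta_R$. The zero-point energy density of a uniform state is, up to a constant,

$$
\frac1{2\pi}\int_0^\infty d\nu\int\frac{dp}{2\pi}\ln\bigl[H_0(\bar\Delta)+s(\nu)\bigr].
$$

We add it to the classical energy density and minimize. By (2.9), to first order,

$$
\frac2\pi(\Delta_R-\Delta_0)=-\frac1{2\pi}\int_0^\infty d\nu\,\Bigl\langle\frac F{F+s(\nu)}\Bigr\rangle .
\tag{4.3}
$$

This is precisely the second term of (3.7). In terms of $\Delta_R$, the formation energy is

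$$
E_s=\frac{2\Delta_R}\pi-\frac1{2\pi}\int_0^\infty d\nu\,L_R\bigl(s(\nu)\bigr),\qquad
L_R(s)=\bigl\langle\ln(1+F/s)\bigr\rangle+R(s).
\tag{4.4}
$$

For one band of bare frequency $\omega_Q$, we have $s=\nu^2/\omega_0^2$ with $\omega_0^2=2\lambda\omega_Q^2$. The $\nu$ integrals of the averaged terms are elementary, and

$$
E_s=\frac{2\Delta_0}\pi-c\,\omega_0=\frac{2\Delta_R}\pi-c_R\,\omega_0,
\tag{4.5}
$$

$$
c=\tfrac34\langle\sqrt F\rangle+r,\qquad c_R=\tfrac12\langle\sqrt F\rangle+r,\qquad r=\frac1{2\pi}\int_0^\infty R(\xi^2)\,d\xi .
$$

Appendix C gives $1.2216<\langle\sqrt F\rangle<1.2263$ and $0.0099<r<0.0146$. Hence

$$
\boxed{0.926<c<0.935,\qquad 0.620<c_R<0.628 .}
\tag{4.6}
$$

The response to a change of mass is described by $W=-sL'(s)$ and $W_R=-sL_R'(s)$. From (3.7) and (4.4),

$$
W_R=\Bigl\langle\frac F{F+s}\Bigr\rangle-sR'(s),\qquad W=\Bigl\langle1-\frac{s^2}{(F+s)^2}\Bigr\rangle-sR'(s).
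$$

They obey

$$
\frac1{1+s}\le W_R\le W\le\min\Bigl\{1.04,\ \frac\pi{s+\pi/2}\Bigr\}.
\tag{4.7}
$$

The first two inequalities follow from $F\ge1$ and $R'\le0$. The last is proved in Appendix C.

Equation (2.9) shows where the earlier calculation departs from the model. The local potential of ref. 12 has a three-phonon vertex independent of momentum, which amounts to replacing $4f(p)$ by 1. The shift of the gap is then proportional to $\delta m$, the mean square lattice fluctuation, which diverges with the cutoff. The true vertex decays as $p^{-2}\ln|p|$, and (4.3) is finite. The term $[(1-\delta m)^{-0.88}-1]\Delta_0/\pi$ of ref. 12 accounts for 0.028 eV of the isotope difference found there. No such term occurs in (4.2) or (4.4).

## §5 The effect of pinning

We describe an impurity in the usual way,$^{3)}$ by a binding energy and a restoring force on the translational mode. Both are independent of the nuclear masses. The operator $H$ becomes $H+\mu_pP_0$, where $P_0$ projects on the Goldstone mode. We assume $0\le\mu_p\le1$, which means that the pinned mode does not enter the phonon continuum.

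Only the zero eigenvalue is changed, so that

$$
L\to L-\ln\Bigl(1+\frac{\mu_p}s\Bigr),\qquad W\to W-\frac{\mu_p}{\mu_p+s},
\tag{5.1}
$$

and likewise for $L_R$ and $W_R$. Because $\mu_p/(\mu_p+s)\le1/(1+s)$, the new weights are nonnegative by (4.7). They also satisfy the same upper bounds.

## §6 Isotope effect

Let the heavier isotope have the mass matrix $M'\ge M$. Then $(K+\nu^2M')^{-1}\le(K+\nu^2M)^{-1}$, and (4.1) gives $s_{M'}(\nu)\ge s_M(\nu)$ at every frequency. From (4.2),

$$
\boxed{E_s(M')-E_s(M)=\frac1{2\pi}\int_0^\infty d\nu\int_{s_M(\nu)}^{s_{M'}(\nu)}W(s)\,\frac{ds}s\ \ge\ 0 .}
\tag{6.1}
$$

The inequality is strict unless the substitution leaves the function $d(\nu)$ unchanged.

If the isotopes are compared at equal $\Delta_R$, as in ref. 12, $W$ is replaced by $W_R$. For a pinned soliton it is replaced by (5.1). All these weights are nonnegative. Thus, at one-loop order, no choice of force constants or couplings, and no pinning force with $\mu_p\le1$, can make the soliton more costly in (CH)$_x$ than in (CD)$_x$.

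For one band the difference is $c$ times the difference of the frequencies $\omega_0$. If the CH and CD groups move rigidly, with masses 13 and 14, it is $0.034\,\omega_0$, or about 6 meV for $\omega_0=0.19$ eV.

For the realistic three-band model we use $\lambda=0.2$ and Table I, which are the parameters of ref. 12. We measure frequencies in units of $10^3\ {\rm cm}^{-1}$ and write $z=\nu^2$ and $s=z\,m(z)/2\lambda$. The partial fractions of (4.1) are, after rounding,

$$
\begin{aligned}
m_{\rm CH}&=0.25459+\frac{0.01292}{1+z/1.584}+\frac{0.00880}{1+z/1.745},\\
m_{\rm CD}&=0.25321+\frac{0.04379}{1+z/0.891}+\frac{0.00184}{1+z/1.462}.
\end{aligned}
\tag{6.2}
$$

Both functions lie between 0.253 and 0.299.

Write $m_{\rm CD}-m_{\rm CH}=P(z)-\epsilon$, where $P$ collects the four pole terms and $0<\epsilon<0.0014$. The small constant $\epsilon$ appears because the two fitted sets are not exactly related by an increase of mass. We have $P>0$, since

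$$
P>\frac{0.039}{z+0.891}-\frac{0.036}{z+1.584}.
$$

The equality in (6.1) now reads

$$
\delta E\equiv E_s({\rm CD})-E_s({\rm CH})=\frac1{2\pi}\int_0^\infty d\nu\,(P-\epsilon)\,\overline W,
$$

where $\overline W$ is the mean of $W(zm/2\lambda)/m$ over $m$ between $m_{\rm CH}$ and $m_{\rm CD}$. By (4.7),

$$
\frac1{0.299\,(1+z/1.337)}\le\overline W\le\frac1{0.253}\min\Bigl\{1.04,\ \frac\pi{\pi/2+0.253z/0.4}\Bigr\}.
$$

The required integrals follow from

$$
\frac1{2\pi}\int_0^\infty\frac{d\nu}{(1+z/z_1)(1+z/z_2)}=\frac14\,\frac{\sqrt{z_1z_2}}{\sqrt{z_1}+\sqrt{z_2}}
$$

and its limit $z_2\to\infty$. The contribution of $P$ lies between 0.0088 and 0.0162. That of $-\epsilon$ lies between $-0.0044$ and 0. Therefore $4.4\ {\rm cm}^{-1}<\delta E<16.2\ {\rm cm}^{-1}$, or

$$
\boxed{0.5\ {\rm meV}<E_s({\rm CD})-E_s({\rm CH})<2.1\ {\rm meV}.}
\tag{6.3}
$$

Only (4.7) was used, so (6.3) holds both at equal $\Delta_0$ and at equal $\Delta_R$. These bounds refer to the tabulated parameters and do not include the uncertainty of the fit. With a common pinning force the upper bound is unchanged, and the lower bound for the fitted parameters becomes $-0.6$ meV.

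Reference 12 adds a further 6 meV in favour of (CH)$_x$ from the observed frequencies of the pinned mode, about 500 and 400 cm$^{-1}$. By (6.2) and $\mu_p=-s(i\Omega)$, these frequencies correspond to $\mu_p\simeq0.18$ and $0.12$. Within the model they describe traps of different strength, rather than one trap with different masses.

## §7 Summary

We showed that the dynamical matrix around the TLM soliton is exactly $B^\dagger f(p)B$. From this form we proved that there are three localized modes below the continuum, bounded their frequencies, and derived the determinant (3.7). The leading quantum correction to the formation energy is given by (4.2) for any number of phonon bands. For one band its coefficient is $0.930$ to within $0.005$.

At this order the formation energy increases with the nuclear masses. With the Raman parameters, deuteration raises it by 0.5–2.1 meV, in contrast to the earlier estimate of a decrease by 29 meV.

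Our results concern the one-loop order of the continuum model. We have not bounded the higher anharmonic and nonadiabatic terms, which are formally smaller by $\omega_0/\Delta_0$. The finite band width and the Coulomb interaction are not included. If the quoted 0.03–0.04 eV is indeed a difference of formation energies, it must come from such effects or from differences between samples. The leading zero-point correction in the TLM model does not explain it.

## APPENDIX

### A. Trace identities

Let $y(p)$ be either $f$ or $f/(F+s)$ with $s>0$, and let $\check y(\zeta)$ be its kernel, with $\zeta=x-x'$. We use

$$
\tanh x-\tanh x'=\frac{\sinh\zeta}{\cosh x\cosh x'},\qquad 1-\tanh x\tanh x'=\frac{\cosh\zeta}{\cosh x\cosh x'} .
$$

Multiplying out $B^\dagger yB$ gives

$$
B^\dagger yB=(p^2+4)y-{\rm sech}\,x\;w_y(p)\;{\rm sech}\,x,\qquad \check w_y=4\check y\cosh\zeta-2\check y'\sinh\zeta .
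\tag{A.1}
$$

For $y=f$ we have $\check f=\int_0^\infty d\omega\,e^{-2\kappa|\zeta|}/4\kappa^2$. Then

$$
\check w=\int_0^\infty\frac{d\omega}{\kappa^2}\,e^{-2\kappa|\zeta|}\bigl(\cosh\zeta+\kappa\sinh|\zeta|\bigr),
$$

whose Fourier transform is the function $w$ in (3.2).

By (2.6), $f$ is analytic for $p^2\notin(-\infty,-4]$. In this domain $F$ is non-real for non-real $p^2$ and positive for real $p^2$. Thus $y$ is analytic there too, and

$$
w_y(p)=(3-ip)\,y(p+i)+(3+ip)\,y(p-i).
$$

In sectors around the real axis, $y=O(|p|^{-2}\ln|p|)$. Cauchy's estimate gives $y'=O(|p|^{-3}\ln|p|)$, so $w_y$ is integrable. The last operator in (A.1) is then a product of two Hilbert–Schmidt operators and is of trace class. Shifting the contours gives $\int w_y\,dp=4\int y\,dp$, and hence

$$
{\rm Tr}\bigl[B^\dagger yB-(p^2+4)y\bigr]=-8\int\frac{dp}{2\pi}\,y .
\tag{A.2}
$$

For $y=f$ the right-hand side is $-\pi$. In the same way, $V$ is of trace class.

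We now prove (3.6), which is an index formula of the Callias type.$^{20)}$ Put $X=(\tilde H+s)^{-1}$ and $X_0=(H_0+s)^{-1}$. Since $H(H+s)^{-1}=C^\dagger XC$,

$$
s\bigl[X-(H+s)^{-1}\bigr]=C^\dagger XC-XCC^\dagger .
$$

Insert $X=X_0+XVX_0$ on the right. The operators $C^\dagger X$, $X_0C$ and $X_0CC^\dagger$ extend to bounded operators. The two terms containing $XVX_0$ are therefore of trace class, and their traces cancel by cyclicity. With $y=f/(F+s)$, what remains is

$$
\bigl[B^\dagger yB-(p^2+4)y\bigr]+X_0V .
$$

Its trace is $(-8+4)\int y\,dp/2\pi=-\langle F/(F+s)\rangle$. Thus

$$
\frac{d}{ds}\ln\det\bigl[(H+s)(\tilde H+s)^{-1}\bigr]={\rm Tr}\bigl[(H+s)^{-1}-X\bigr]=\Bigl\langle\frac F{s(F+s)}\Bigr\rangle .
$$

The determinant tends to 1 as $s\to\infty$, and integration gives (3.6).

### B. Localized modes

Equation (2.6) expresses $f$ as the mean of $1/Y$ over $0<v<1$, where $Y=4+(1-v^2)p^2\ge4$. The mean of $Y$ is $\bar Y=4+2p^2/3$, and its variance is $4p^4/45$. The identity

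$$
f=\frac1{\bar Y}+\int_0^1dv\,\frac{(Y-\bar Y)^2}{\bar Y^2Y}
$$

gives $1/\bar Y\le f\le1/\bar Y+p^4/(45\bar Y^2)$. Consequently

$$
4+\frac23p^2-\frac{p^4}{45}\ \le\ \frac1{f(p)}\ \le\ 4+\frac23p^2 .
\tag{B.1}
$$

With $\chi=f^{1/2}\varphi$, the Rayleigh quotient of $\tilde H$ at $\varphi$ becomes

$$
\frac{\bigl(\chi,(p^2+4-u)\chi\bigr)}{\bigl(\chi,f^{-1}\chi\bigr)} .
\tag{B.2}
$$

By the min–max principle and the upper bound in (B.1), the number of eigenvalues of $\tilde H$ below $\mu\le1$ is at most the number of negative eigenvalues of

$$
\Bigl(1-\frac{2\mu}3\Bigr)p^2+4(1-\mu)-2\,{\rm sech}^2x .
\tag{B.3}
$$

The operator $p^2-l(l+1)\,{\rm sech}^2x$ has the bound states $-(l-n)^2$ for integers $0\le n<l$. At $\mu=1$, (B.3) corresponds to $l=2$. Hence $\tilde H$ has at most two eigenvalues below 1.

For general $\mu$ we have $l(l+1)=2/(1-2\mu/3)$. The $n$th level of (B.3) crosses zero when $(l-n)^2+l(l+1)=6$. For $n=0$ this gives $l=3/2$, and for $n=1$ it gives $l=(1+\sqrt{41})/4$. Therefore

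$$
\mu_1\ge\frac7{10},\qquad \mu_2\ge\frac{9\sqrt{41}-39}{20}>0.9314 .
$$

For upper bounds we use the lower bound of (B.1) in (B.2), with one trial function of each parity. The expectation values and the resulting bounds are as follows.

| $\chi$ | $p^2$ | ${\rm sech}^2x$ | $p^4$ | bound on (B.2) |
|---|---|---|---|---|
| ${\rm sech}^{3/2}x$ | $9/16$ | $3/4$ | $153/128$ | $0.7043$ |
| ${\rm sech}^{3/4}x\,\tanh x$ | $25/24$ | $1/3$ | $6661/2496$ | $0.9439$ |

Both bounds are below 1, so both eigenvalues exist. Together with the Goldstone mode, this proves (3.3).

### C. Bounds on the remainder and on the constants

Let $y=f/(F+s)$. Using $u(x)u(x')\le\frac12[u(x)^2+u(x')^2]$ and $\int u^2dx=16/3$, we find

$$
{\rm Tr}\,J_s^2\le\frac{16}3\int\frac{dp}{2\pi}\,\frac1{(p^2+4)^2}\Bigl(\frac F{F+s}\Bigr)^2 .
$$

The weight $(p^2+4)^{-2}dp/2\pi$ has total mass $1/32$. The mean of $F^2$ with this weight is

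$$
b^2=\frac2\pi\int_{-\infty}^\infty\frac{t^2\,dt}{\sinh^2t\,\cosh t}=2\pi-\frac{\pi^2}2,\qquad b\simeq1.1612 .
$$

The function $F^2/(F+s)^2$ is concave in $F^2$. Jensen's inequality, together with $J_s\ge J_0/(1+s)$, gives

$$
\frac{4\pi^2/3-13}{(1+s)^2}\le{\rm Tr}\,J_s^2\le\frac{b^2}{6(b+s)^2},
\tag{C.1}
$$

where $4\pi^2/3-13={\rm Tr}\,J_0^2$. Since $\|J_s\|\le1/3$,

$$
\tfrac12\,{\rm Tr}\,J_s^2\le R(s)\le9\bigl(\ln\tfrac32-\tfrac13\bigr){\rm Tr}\,J_s^2<0.65\,{\rm Tr}\,J_s^2 .
$$

Integration yields

$$
0.0099<\frac{4\pi^2/3-13}{16}\le r\le\frac{0.65\sqrt b}{48}<0.0146 .
$$

Next, $0\le-s\,\partial_sJ_s\le\frac{s}{1+s}J_s$. Differentiating the series for $R$ and using (C.1), we obtain

$$
0\le-sR'(s)\le\frac s{1+s}\cdot\frac32\,{\rm Tr}\,J_s^2\le\frac s{1+s}\,\frac{b^2}{4(b+s)^2}.
$$

The function $1-s^2/(F+s)^2$ is concave in $F$, and $a\equiv\langle F\rangle=\pi/2>b$. Therefore

$$
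W\le1-\frac{s^2}{(a+s)^2}+\frac s{1+s}\,\frac{a^2}{4(a+s)^2}.
$$

Replacing $s/(1+s)$ by 1 gives $W\le2a/(a+s)$. Replacing it by $s$ gives $W\le1+a^2/64<1.04$. This completes the proof of (4.7).

Finally, (3.5) with $F=t\coth t$ gives the moments

$$
\langle F^{-1}\rangle=\frac{8\beta(2)}{\pi^2},\qquad\langle F\rangle=\frac\pi2,\qquad\langle F^2\rangle=\pi,\qquad\langle F^3\rangle=\frac{3\pi}2+\frac{\pi^3}8,
$$

where $\beta(2)=0.915966\ldots$ is Catalan's constant. The positive moments follow by partial integration from $\int_{-\infty}^\infty t\,dt/\sinh t=\pi^2/2$ and $\int_{-\infty}^\infty t^3dt/\sinh t=\pi^4/4$. The negative moment is the standard integral $\int_0^\infty\sinh t\,dt/(t\cosh^2t)=4\beta(2)/\pi$.

For any positive measure, an integral minus its two-point Gauss approximation has the sign of the fourth derivative of the integrand, when that sign is constant. We apply this twice.

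The distribution with nodes $1.30562,\ 4.11327$ and weights $0.90555,\ 0.09445$ reproduces $\langle F^n\rangle$ for $n=0,1,2,3$. The fourth derivative of $\sqrt F$ is negative, so $\langle\sqrt F\rangle<1.2263$.

The distribution with nodes $1.19877,\ 3.38300$ and weights $0.82968,\ 0.17032$ reproduces $\langle F^n\rangle$ for $n=-1,0,1,2$. It corresponds to the Gauss rule for the measure (3.5) divided by $F$. The fourth derivative of $F^{3/2}$ is positive, so $\langle\sqrt F\rangle>1.2216$.

## References

1) W. P. Su, J. R. Schrieffer and A. J. Heeger: Phys. Rev. Lett. **42** (1979) 1698; Phys. Rev. B **22** (1980) 2099.
2) H. Takayama, Y. R. Lin-Liu and K. Maki: Phys. Rev. B **21** (1980) 2388.
3) B. Horovitz: Solid State Commun. **41** (1982) 729.
4) Z. Vardeny, E. Ehrenfreund, O. Brafman and B. Horovitz: Phys. Rev. Lett. **51** (1983) 2326.
5) M. Nakahara and K. Maki: Phys. Rev. B **25** (1982) 7789.
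6) H. Ito, A. Terai, Y. Ono and Y. Wada: J. Phys. Soc. Jpn. **53** (1984) 3520.
7) J. C. Hicks and G. A. Blaisdell: Phys. Rev. B **31** (1985) 919.
8) E. J. Mele and J. C. Hicks: Phys. Rev. B **32** (1985) 2703.
9) A. Terai, Y. Ono and Y. Wada: J. Phys. Soc. Jpn. **55** (1986) 2889.
10) W. Barford, R. J. Bursill and M. Yu. Lavrentiev: arXiv:cond-mat/0003189.
11) S. Fomichev and M. Berciu: arXiv:2110.00154.
12) R. Shirasaki: *Isotope Effect on the Formation Energy of Soliton in t-Polyacetylene*, arXiv:cond-mat/9509049.
13) H. E. Schaffer, R. H. Friend and A. J. Heeger: Phys. Rev. B **36** (1987) 7537.
14) See, for example, J. Feinberg: arXiv:hep-th/9408120.
15) R. M. Miura: J. Math. Phys. **9** (1968) 1202.
16) T. Buckmaster and H. Koch: Ann. Inst. H. Poincaré C **32** (2015) 1071.
17) R. Killip, M. Vişan and X. Zhang: Geom. Funct. Anal. **28** (2018) 1062.
18) R. Jost and A. Pais: Phys. Rev. **82** (1951) 840; B. Simon: *Trace Ideals and Their Applications*, 2nd ed. (AMS, 2005).
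19) R. F. Dashen, B. Hasslacher and A. Neveu: Phys. Rev. D **10** (1974) 4130.
20) C. Callias: Commun. Math. Phys. **62** (1978) 213.

**Table I:** Parameters of Vardeny *et al.*,$^{4)}$ as tabulated in ref. 12. The last weight for (CD)$_x$ is listed there as 0.93. We use 0.935 so that the weights sum to one.

| $\alpha$ | (CH)$_x$: $\lambda_\alpha/\lambda$ | (CH)$_x$: $\omega_\alpha$ (cm$^{-1}$) | (CD)$_x$: $\lambda_\alpha/\lambda$ | (CD)$_x$: $\omega_\alpha$ (cm$^{-1}$) |
|---|---|---|---|---|
| 1 | 0.07 | 1234 | 0.06 | 921 |
| 2 | 0.02 | 1309 | 0.005 | 1207 |
| 3 | 0.91 | 2040 | 0.935 | 2040 |
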